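\documentclass{article}

\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\acts}{\curvearrowright}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}

\title{Minimal operations over permutation groups:\\ a short proof via a single orbit}
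\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marimon and Pinsker proved that the minimal operations above a non-trivial permutation group fall into four types, and gave conditions under which the two types of arity at least three occur. We give a short and self-contained proof of their theorem, existence statements included. The classification is read off from one non-trivial orbit. An operation which is essential on that orbit yields a quasi-Malcev operation by a single substitution, and minimality then transfers all identities from the orbit to the whole domain. The proof uses no form of Rosenberg's theorem, meets no majority operations, and needs no special treatment of the group of order two.
\end{abstract}
\textbf{Primary MSC classes:} 08A40, 20B05.\\
\textbf{Secondary MSC classes:} 08A70, 20B07.

\tableofcontents

\section{Introduction}
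\subsection{Motivation}

A basic question about clones is which operations generate the smallest clones above a given one. Above the clone of projections on a finite set, Rosenberg~\cite{Rosenberg} showed that these minimal operations are of five types: unary operations, binary operations, majorities, the operations $x+y+z$ of Boolean groups, and semiprojections. For infinite sets, see Pouzet and Rosenberg~\cite{PR}.

In constraint satisfaction, the clone one starts from usually contains the automorphism group of a structure. This led Bodirsky and Chen~\cite{BC} to a list of four types above an oligomorphic permutation group, and Bodirsky~\cite[Theorem 6.1.42]{Bod} gave a list of five types above any transformation monoid without constants. Marimon and Pinsker~\cite{MP} then treated all non-trivial permutation groups. They found that majorities never occur, and that minorities occur only for free actions of Boolean groups.

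To our knowledge, theirs is the only proof of this result. It starts from Bodirsky's five types and refines them in three separate classifications: for free actions of $\mathbb{Z}_2$, for free actions of larger Boolean groups, and for all other actions. Three auxiliary kinds of ternary operation arise, which are then analysed with an intermediate notion of minimality. The existence statements go through weighted Steiner quasigroups and minimal closed biacts. The purpose of this paper is to give a direct proof which needs none of these steps.

\subsection{Main result}

We prove the following theorem, whose terminology is recalled in Subsection~\ref{sub:prelim}.

\begin{mainthm}[{Marimon and Pinsker~\cite[Theorem A]{MP}}]\label{thm:main}
Let $G\acts B$ be a non-trivial permutation group with $s$ orbits, where $s$ may be infinite. Every operation minimal above $\gen{G}$ is one of the following:
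\begin{enumerate}
\item a unary operation;
\item a binary operation;
\item a ternary quasi-minority $\alpha\q$, where $G$ is a Boolean group acting freely, $\alpha\in G$, and $\q$ is a $G$-invariant Boolean Steiner $3$-quasigroup;
\item a $k$-ary orbit-semiprojection with $3\leq k\leq s$.
\end{enumerate}
For a Boolean group acting freely, minimal operations of type (3) exist if and only if $s$ is infinite or $s=2^n$ for some $n\geq 0$. If $G$ is finite or oligomorphic, then a minimal $k$-ary orbit-semiprojection exists for every finite $k$ with $2\leq k\leq s$.
\end{mainthm}

\subsection{Preliminaries}\label{sub:prelim}

Our definitions are those of~\cite{MP}. A \textbf{clone} on $B$ is a set of finitary operations on $B$ which contains the projections and is closed under composition. A set of operations is \textbf{closed} if it contains every operation that agrees with one of its members on each finite set. We write $\gen{\mathcal S}$ for the smallest closed clone containing $\mathcal S$, and $\approx$ for equality at all values of the variables in $B$. An operation is \textbf{essentially unary} if it depends on at most one variable, and \textbf{essential} otherwise.

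A group is \textbf{Boolean} if all its elements square to the identity; it is then a vector space over $\mathbb{Z}_2$. An action is \textbf{free} if only the identity has a fixed point. A permutation group on a countable set $B$ is \textbf{oligomorphic} if it has finitely many orbits on each $B^n$. Countability is part of this notion here, as it is in~\cite{BC} and in the proofs of~\cite[Section 7]{MP}. Everywhere else, also when $G$ is finite, the set $B$ is arbitrary.

\begin{notation}
Throughout, $G\acts B$ is a non-trivial permutation group with $s$ orbits. We fix an orbit $O$ with $|O|\geq 2$ and a point $o\in O$. The closure $\overline G$ of $G$ in $B^B$ is a monoid of injections, each of which maps every orbit into itself. We set $\cU:=\gen{G}$; this clone consists of the operations $(x_1,\dots,x_n)\mapsto u(x_i)$ with $u\in\overline G$. For any operation $t$, we put $\hat t(x):=t(x,\dots,x)$.
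\end{notation}

If the action is free, then $\overline G=G$. Indeed, on every pair $\{o,x\}$, a map $u\in\overline G$ must agree with the unique element of $G$ sending $o$ to $u(o)$.

\begin{definition}
Let $f\notin\cU$ be a $k$-ary operation and let $\cC:=\gen{G\cup\{f\}}$. We call $f$ \textbf{almost minimal} if all members of $\cC$ of arity less than $k$ lie in $\cU$. We call it \textbf{minimal} (above $\cU$) if, in addition, no closed clone lies strictly between $\cU$ and $\cC$.
\end{definition}

\begin{definition}
A ternary operation $M$ is \textbf{quasi-Malcev} if $M(x,y,y)\approx M(y,y,x)\approx\hat M(x)$. It is a \textbf{quasi-minority} if also $M(y,x,y)\approx \hat M(x)$, and a \textbf{minority} if moreover $\hat M$ is the identity. A $k$-ary operation $f$ is an \textbf{orbit-semiprojection} if there are $i\leq k$ and $u\in\overline G$ such that $f(a)=u(a_i)$ for all $a\in B^k$ having two entries in a common orbit.
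\end{definition}

\begin{definition}\label{def:steiner}
A \textbf{$G$-invariant Boolean Steiner $3$-quasigroup} is a minority $\q$ which is invariant under permutations of its variables and satisfies
\begin{align}
\q(x,y,\q(x,y,z))&\approx z, \tag{SQS}\\
\q(x,y,\q(z,y,w))&\approx \q(x,z,w), \tag{Bool}\label{eq:bool}\\
\q(\alpha x,\beta y,\gamma z)&\approx\alpha\beta\gamma\,\q(x,y,z)\quad\text{for all }\alpha,\beta,\gamma\in G. \tag{Inv}\label{eq:inv}
\end{align}
\end{definition}

\subsection{Classifying minimal operations via a single orbit}

We ask just one question about an operation $f$: is its restriction to $O$ essential? If not, then $f$ is an orbit-semiprojection. If so, then at some tuple over $O$ the value of $f$ can be changed in two different coordinates. As $G$ is transitive on $O$, we can move this tuple to the diagonal, and the two coordinates then give the two quasi-Malcev identities. This is the argument that replaces the five types theorem, and it leads to the following dichotomy.

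\begin{mainthm}[Section~\ref{sec:dichotomy}]\label{thm:dichotomy}
Let $f$ be almost minimal of arity $k\geq 3$. Then either $f$ is an orbit-semiprojection and $k\leq s$, or $G$ is a Boolean group acting freely and $\gen{G\cup\{f\}}$ contains a minority $\q$ with
\begin{equation}\label{eq:orbit}
\q(\alpha o,\beta o,\gamma o)=\alpha\beta\gamma o\quad\text{for all }\alpha,\beta,\gamma\in G.
\end{equation}
\end{mainthm}

By~\eqref{eq:orbit}, the identities of Definition~\ref{def:steiner} hold on $O$. For minimal $f$, we show that restriction to $O$ is injective on the clone, so that they all hold on $B$ at once.

\begin{mainthm}[Section~\ref{sec:minorities}]\label{thm:boolean}
Let $G$ be a Boolean group acting freely.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is minimal of arity at least $3$ and $\gen{G\cup\{f\}}$ contains a minority $\q$ satisfying~\eqref{eq:orbit}, then $\q$ is a $G$-invariant Boolean Steiner $3$-quasigroup and $f=\alpha\q$ for some $\alpha\in G$.
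\item A $G$-invariant Boolean Steiner $3$-quasigroup $\q$ exists if and only if $s$ is infinite or $s=2^n$ for some $n\geq0$. For any such $\q$ and any $\alpha\in G$, the operation $\alpha\q$ is minimal.
\end{enumerate}
\end{mainthm}

Finally, we apply Zorn's lemma inside a clone in which being larger than $\cU$ is detected by one fixed inequality.

\begin{mainthm}[Section~\ref{sec:existence}]\label{thm:existence}
Let $G$ be finite or oligomorphic, and let $2\leq k\leq s$ with $k$ finite. Then some $k$-ary orbit-semiprojection is minimal.
\end{mainthm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:dichotomy} and~\ref{thm:boolean}(i), a minimal operation of arity at least $3$ is of type (3) or (4). The existence statements follow from Theorems~\ref{thm:boolean}(ii) and~\ref{thm:existence}.
\end{proof}

Beyond Zorn's lemma and Tychonoff's theorem, the proofs rely on no outside results. Several steps adapt known ideas, which we credit at the beginning of each section.

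\section{A dichotomy on a non-trivial orbit}\label{sec:dichotomy}

In this section we prove Theorem~\ref{thm:dichotomy}. We fix an almost minimal operation $f$ of arity $k\geq3$ and put $\cC:=\gen{G\cup\{f\}}$. Lemma~\ref{lem:semi} deals with the case where $f$ is essentially unary on $O$, and the remaining lemmas with the case where it is not.

Lemma~\ref{lem:semi} is a variant of~\cite[Lemma 2.1]{MP}, and the binary operation used in Lemma~\ref{lem:boolean} also appears in~\cite[Lemmas 2.3 and 4.5]{MP}. Lemma~\ref{lem:lines} is a form of the well-known fact that no essential operation preserves the relation $x=y\vee y=z$ (cf.~\cite[Section 6.1]{Bod}). In Lemma~\ref{lem:malcev}, the group does the job that constant operations do in P\'alfy's theorem on unary polynomials~\cite{Palfy84}; for related work on permutation groups, see Kearnes and Szendrei~\cite{KS}.

We begin with two observations. First, every $t\in\cC$ restricts to an operation $t|_O$ on $O$. This is because $t(\alpha_1o,\dots,\alpha_no)$, for $\alpha_i\in G$, is the value at $o$ of a unary member of $\cC$, and these lie in $\overline G$. Second, a binary $h\in\cC$ lies in $\cU$ and so depends on only one variable. Hence:
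\begin{equation}\label{eq:star}
\text{if $y\mapsto h(a,y)$ is non-constant for some $a\in B$, then $h(x,y)\approx h(y,y)$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:semi}
If $f|_O$ is essentially unary, then $f$ is an orbit-semiprojection and $k\leq s$.
\end{lemma}
\begin{proof}
After permuting variables, $f(a)=\hat f(a_1)$ for all $a\in O^k$, where $\hat f\in\overline G$. Fix $i<j\leq k$ and $\alpha\in G$. Let $h$ be the $(k-1)$-ary operation obtained from $f$ by substituting $\alpha x_i$ for $x_j$, and let $g(x_1,y):=f(x_1,\dots,x_1,y,x_1,\dots,x_1)$, with $y$ in position $j$. Both have arity less than $k$, so each depends on only one variable. On $O$, both equal the non-constant function $\hat f(x_1)$, so this variable is $x_1$. Therefore
\[h\approx h(x_1,\dots,x_1)\approx g(x_1,\alpha x_1)\approx g(x_1,x_1)\approx\hat f(x_1).\]
Thus $f(a)=\hat f(a_1)$ whenever two entries of $a$ share an orbit. If $k>s$, this would apply to every tuple, contradicting $f\notin\cU$.
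\end{proof}

The \textbf{line} through $a\in O^n$ in direction $i$ is the set of tuples in $O^n$ which agree with $a$ outside coordinate $i$.

\begin{lemma}\label{lem:lines}
If $t\colon O^n\to O$ is essential, then there is $a\in O^n$ such that $t$ is non-constant on two different lines through $a$.
\end{lemma}
\begin{proof}
Suppose not. Since $t$ is non-constant, it is non-constant on some line, say on $O\times\{c\}$ with $c\in O^{n-1}$. For each $x\in O$, it is then constant on all other lines through $(x,c)$. So if $c'$ differs from $c$ in one coordinate, then $t(x,c')=t(x,c)$ for all $x\in O$. In particular, $t$ is non-constant on $O\times\{c'\}$, and we can repeat the argument from $c'$. Changing one coordinate at a time, we obtain $t(x,d)=t(x,c)$ for all $x\in O$ and $d\in O^{n-1}$. So $t$ is essentially unary, a contradiction.
\end{proof}

\begin{lemma}\label{lem:malcev}
If $f|_O$ is essential, then $\cC$ contains a quasi-Malcev operation.
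\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lines} to $f|_O$, and write $a=(\alpha_1o,\dots,\alpha_ko)$ with $\alpha_i\in G$. We may assume that the two lines have directions $1$ and $2$. Put
\[M(x,y,z):=f(\alpha_1x,\alpha_2z,\alpha_3y,\dots,\alpha_ky).\]
The maps $x\mapsto M(x,o,o)$ and $x\mapsto M(o,o,x)$ are non-constant. Hence~\eqref{eq:star} gives $M(x,y,y)\approx M(x,x,x)\approx M(y,y,x)$.
\end{proof}

\begin{lemma}\label{lem:boolean}
If $\cC$ contains a quasi-Malcev operation, then $G$ is a Boolean group acting freely, and $\cC$ contains a minority satisfying~\eqref{eq:orbit}.
\end{lemma}
\begin{proof}
Let $M\in\cC$ be any quasi-Malcev operation, and recall that $\hat M\in\overline G$ is injective. Let $\gamma\in G\setminus\{1\}$, and choose $a\in B$ with $\gamma a\neq a$. Then
\[M(a,a,\gamma a)=\hat M(\gamma a)\neq \hat M(a)=M(a,\gamma a,\gamma a).\]
So~\eqref{eq:star} applies to $M(x,y,\gamma x)$, and yields
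\begin{equation}\label{eq:key}
M(x,y,\gamma x)\approx M(y,y,\gamma y)\approx \hat M(\gamma y).
\end{equation}
Setting $y=\gamma x$ gives $\hat M(x)\approx\hat M(\gamma^2x)$, so $\gamma^2=1$. If $\gamma$ fixed a point $c$, then~\eqref{eq:key} would give $M(c,y,c)\approx\hat M(\gamma y)$. This is non-constant in $y$, so~\eqref{eq:star} applied to $M(x,y,x)$ would also give $M(c,y,c)\approx\hat M(y)$, contradicting $\gamma\neq1$. Thus $G$ is Boolean and acts freely.

Now $\hat M\in\overline G=G$, so after replacing $M$ by $\hat M^{-1}M$ we may assume that $\hat M=1$. Then $M(x,y,x)$, which lies in $\cU$, is either $y$ or $x$. In the first case, $\q:=M$ is a minority. In the second, we use the standard term
\[\q(x,y,z):=M\bigl(M(x,y,z),\,x,\,M(x,z,y)\bigr).\]
It is a minority because
\[\q(x,x,y)\approx M(y,x,x)\approx y,\quad \q(x,y,x)\approx M(x,x,y)\approx y,\quad \q(y,x,x)\approx M(y,y,y)\approx y.\]
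In both cases, $\q(x,y,\delta x)\approx\delta y$ for all $\delta\in G$: for $\delta=1$ this is a minority identity, and for $\delta\neq1$ it is~\eqref{eq:key} applied to $\q$. Taking $x=\alpha o$, $y=\beta o$ and $\delta=\gamma\alpha$ gives~\eqref{eq:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $f|_O$ is essentially unary, apply Lemma~\ref{lem:semi}. Otherwise, apply Lemmas~\ref{lem:malcev} and~\ref{lem:boolean}.
\end{proof}

\begin{remark}
Suppose that $G$ is not a Boolean group acting freely. Then Theorem~\ref{thm:dichotomy} is the three types theorem~\cite[Theorem C]{MP}. Moreover, Lemmas~\ref{lem:malcev} and~\ref{lem:boolean} only use that $\cC$ is a clone containing $G$ whose unary and binary members lie in $\cU$. So every member of such a clone is essentially unary on $O$. Recording the variable on which it depends there gives a homomorphism to the clone of projections, determined by the values on two points of $O$. This proves~\cite[Theorem B]{MP} as well.
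\end{remark}

\section{Minimal quasi-minorities}\label{sec:minorities}

In this section $G$ is a Boolean group acting freely, and we prove Theorem~\ref{thm:boolean}. Lemma~\ref{lem:lift} lifts identities from $O$ to $B$. It is a version, relative to $G$, of a known principle: an identity $t\approx x_i$ which holds in a non-trivial representation of a minimal clone holds in the clone itself (see Kearnes~\cite{Kearnes} and L\'evai and P\'alfy~\cite{LP}). The device of comparing two terms by feeding them into a minority occurs in the proof of Rosenberg's theorem (cf.~\cite{PR}). Lemma~\ref{lem:affine} is the usual description of an affine clone, as in~\cite[Section 5.1]{MP}. Viewing $G$ as a group of translations then settles the question of existence.

\begin{lemma}\label{lem:lift}
Let $f$ be minimal of arity at least $3$, and suppose that $\cC:=\gen{G\cup\{f\}}$ contains a minority $\q$. If two $n$-ary operations $r,t\in\cC$ agree on $O^n$, then $r=t$.
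\end{lemma}
\begin{proof}
The members of $\cC$ whose restriction to $O$ is essentially unary form a closed clone containing $\cU$. It omits $\q$, since a minority on at least two points is essential. By minimality, it equals $\cU$.

Now $h(\bar x,z):=\q(r(\bar x),t(\bar x),z)$ equals $z$ on $O$. So $h\in\cU$, and $h(\bar x,z)\approx\alpha z$ for some $\alpha\in\overline G=G$ fixing $o$. By freeness, $\alpha=1$. Substituting $t(\bar x)$ for $z$, we get
\[r(\bar x)\approx\q(r(\bar x),t(\bar x),t(\bar x))\approx t(\bar x).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:affine}
Let $\q$ be a $G$-invariant Boolean Steiner $3$-quasigroup.
\begin{enumerate}[label=(\roman*)]
\item There is a Boolean group $(B,+)$ in which $\q(x,y,z)\approx x+y+z$, the orbit $O$ is a subgroup, and $G$ is the group of translations by elements of $O$.
\item The operations of arity at most $3$ in $\gen{G\cup\{\q\}}\setminus\cU$ are exactly the $\alpha\q$ with $\alpha\in G$, and each of them is minimal.
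\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $x+y:=\q(x,o,y)$. By~\eqref{eq:bool}, $x+(y+z)\approx\q(x,y,z)$. So the symmetry of $\q$ makes $+$ commutative and associative, and the minority identities give $x+o\approx x$ and $x+x\approx o$. By~\eqref{eq:inv}, $x+\alpha o\approx\alpha x$ for all $\alpha\in G$, which gives the claims about $O$ and $G$.

(ii) Let $\cA$ be the set of operations
\[(x_1,\dots,x_n)\mapsto c+\sum_{i\in I}x_i,\qquad\text{where $c\in O$ and $I\subseteq\{1,\dots,n\}$ has odd size.}\]
It is a clone, since repeated variables cancel in pairs. It is closed, since a member is determined by its values on $\{o,o'\}^n$ for a fixed $o'\neq o$. It contains $G$ and $\q$, and each member is obtained by iterating $\q$ and translating. Hence $\cA=\gen{G\cup\{\q\}}$.

A member of $\cA$ lies outside $\cU$ exactly when $|I|\geq3$, which proves the first claim. From such a member we recover $\q$ by translating by $c$ and identifying all but two of the variables indexed by $I$. So no closed clone lies strictly between $\cU$ and $\cA$, and each $\alpha\q$ is minimal.
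\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
(i) Identify $O$ with $G$ via $\alpha o\mapsto\alpha$. By~\eqref{eq:orbit}, $\q|_O$ is the product of three elements in the Boolean group $G$, so all identities of Definition~\ref{def:steiner}, including symmetry, hold on $O$. By Lemma~\ref{lem:lift}, they hold on $B$. Since $\q\notin\cU$ is ternary, minimality of $f$ shows that $f$ is ternary and lies in $\gen{G\cup\{\q\}}$. By Lemma~\ref{lem:affine}(ii), $f=\alpha\q$ for some $\alpha\in G$.

(ii) If $\q$ exists, then by Lemma~\ref{lem:affine}(i) the orbits are the elements of the Boolean group $B/O$. So $s$ is infinite or a power of $2$. Conversely, for such $s$ there is a Boolean group $V$ of cardinality $s$. Since the action is free, choosing a point in each orbit identifies $B$ with $G\times V$, where $G$ acts by translation on the first factor. The operation $x+y+z$ of the Boolean group $G\times V$ then satisfies Definition~\ref{def:steiner}. The claim on minimality is part of Lemma~\ref{lem:affine}(ii).
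\end{proof}

\section{Finding minimal orbit-semiprojections}\label{sec:existence}

In this section we prove Theorem~\ref{thm:existence}. As in~\cite[Section 7]{MP}, we start from an operation modelled on P\'alfy's semiprojection~\cite{Palfy86}. We do not compute the clone it generates.\footnote{That clone has members depending on more than $k$ variables, such as $w(w(x,y),z)$ for $k=2$ and $w$ as in the proof of Lemma~\ref{lem:witness}. Terms of this kind are not covered by the description in~\cite[Lemma 7.4]{MP}. Lemma~\ref{lem:witness} below deals with all arities.} Instead, we place it in a clone $\cL$ defined by three simple conditions, and find a minimal subclone by Zorn's lemma. Compare the existence theorem of Bodirsky and Chen~\cite{BC} for structures in a finite language. The compactness argument in Lemma~\ref{lem:compact} is standard (cf.~\cite[Lemma 4]{BP}).

Fix a finite $k$ with $2\leq k\leq s$. Partition $B$ into non-empty unions of orbits $B_1,\dots,B_k$, called \textbf{blocks}, with $B_1=O$. Choose a point $b_i\in B_i$ for each $i$.

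\begin{definition}
An $n$-ary operation $t$ has \textbf{leader} $j\leq n$ if $\hat t\in\overline G$ and, for all $a,a'\in B^n$:
\begin{enumerate}[label=(L\arabic*)]
\item $t(a)$ lies in the orbit of $a_j$;
\item $t(a)=\hat t(a_j)$ if $a_j\notin O$, or if the entries of $a$ miss some block;
\item $t(a)=t(a')$ if $a_j=a_j'$ and, for each $i$, the entries $a_i,a_i'$ lie in the same block.
\end{enumerate}
Let $\cL$ be the set of operations that have a leader. A \textbf{witness} is a $k$-ary operation $w$ with leader $1$ such that
\[w(b_1,\dots,b_k)\neq w(b_1,\dots,b_1).\]
\end{definition}

By (L2), the members of $\cL$ of arity less than $k$ lie in $\cU$, and those of arity $k$ are orbit-semiprojections. No witness lies in $\cU$: if $w\approx u(x_i)$ with $u\in\overline G$, then (L1) at $(b_1,\dots,b_k)$ forces $i=1$, and the inequality fails.

\begin{lemma}\label{lem:clone}
The set $\cL$ is a closed clone containing $\cU$. The set $W$ of witnesses is closed, and $GW\subseteq W$.
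\end{lemma}
\begin{proof}
For $u\in\overline G$, the operation $u(x_j)$ has leader $j$. Consider $r=t(t_1,\dots,t_n)$ with $t,t_1,\dots,t_n\in\cL$, where $t$ has leader $j$ and $t_j$ has leader $l$. We check that $r$ has leader $l$. Each $t_i(a)$ lies in the orbit, and hence the block, of the entry of $a$ indexed by the leader of $t_i$. So (L1) and (L3) pass from $t$ and $t_j$ to $r$. If $a_l\notin O$, then $t_j(a)\notin O$; if $a$ misses a block, then so does $(t_1(a),\dots,t_n(a))$. In both cases,
\[r(a)=\hat t(t_j(a))=\hat t(\hat t_j(a_l)).\]
Constant tuples miss a block, so $\hat r=\hat t\circ\hat t_j\in\overline G$, and (L2) follows. Thus $\cL$ is a clone, and the case $t\in G$ gives $GW\subseteq W$.

If an operation fails to have leader $j$, or fails to be a witness, then finitely many of its values show this. As each arity allows only finitely many $j$, both $\cL$ and $W$ are closed.
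\end{proof}

\begin{lemma}\label{lem:witness}
We have $\cL\neq\cU$, and every clone $\cD$ with $\cU\subsetneq\cD\subseteq\cL$ contains a witness.
\end{lemma}
\begin{proof}
Choose $c\in O\setminus\{b_1\}$. The operation $w$ which equals $c$ on $B_1\times\dots\times B_k$ and returns its first argument elsewhere is a witness. So $\cL\neq\cU$.

Let $t\in\cD\setminus\cU$ be $n$-ary with leader $j$. There is $a\in B^n$ with $t(a)\neq\hat t(a_j)$. By (L2), $a_j\in O$, say $a_j=\alpha b_1$ with $\alpha\in G$. Let $B_{p(i)}$ be the block of $a_i$, so that $p(j)=1$. Then
\[w'(x_1,\dots,x_k):=t(\alpha x_{p(1)},\dots,\alpha x_{p(n)})\]
lies in $\cD$, and it has leader $1$ by the proof of Lemma~\ref{lem:clone}. By (L3),
\[w'(b_1,\dots,b_k)=t(a)\neq\hat t(a_j)=w'(b_1,\dots,b_1).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:compact}
Let $G$ be finite or oligomorphic. Let $\mathcal X$ be a non-empty chain of non-empty closed sets $X\subseteq W$, each satisfying $GX\subseteq X$. Then $\bigcap\mathcal X\neq\emptyset$.
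\end{lemma}
\begin{proof}
If $G$ is finite, then by (L1) the set $W$ lies in the compact space $\prod_{a\in B^k}Ga_1$, and we are done.

If $G$ is oligomorphic, enumerate $B^k$ as $a^1,a^2,\dots$. For each $n$, the sets
\[R_n(X):=\{(w(a^1),\dots,w(a^n)) \mid w\in X\},\qquad X\in\mathcal X,\]
form a chain of non-empty unions of $G$-orbits on $B^n$. There are only finitely many such unions, so this chain has a least member $R_n$. As $\mathcal X$ is a chain, a single $X$ attains both $R_n$ and $R_{n+1}$, so each tuple in $R_n$ extends to one in $R_{n+1}$. We can therefore define an operation $w$, one value at a time, with $(w(a^1),\dots,w(a^n))\in R_n$ for all $n$. It lies in every $X\in\mathcal X$, because $X$ is closed and $R_n\subseteq R_n(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Consider the closed clones $\cD$ with $\cU\subsetneq\cD\subseteq\cL$; one of them is $\cL$. Given a non-empty chain of such clones, the sets $\cD\cap W$ satisfy the hypotheses of Lemma~\ref{lem:compact}, by Lemmas~\ref{lem:clone} and~\ref{lem:witness}. So the intersection of the chain contains a witness, and is again such a clone. By Zorn's lemma there is a minimal one, say $\cD$, and by Lemma~\ref{lem:witness} it contains a witness $w$. Since $w\notin\cU$, we have $\cD=\gen{G\cup\{w\}}$. All members of $\cD$ of arity less than $k$ lie in $\cU$. Hence the $k$-ary orbit-semiprojection $w$ is minimal.
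\end{proof}

\end{document}
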